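\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\ISi}[1]{\mathsf{I}\Sigma_{#1}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\cv}{{\downarrow}}
\newcommand{\tri}{\triangle}
\newcommand{\btri}{\blacktriangle}
\newcommand{\Sl}{{\boxdot}}
\newcommand{\eps}{\varepsilon_0}
\renewcommand{\Box}{\square}

\begin{document}

\title{Ordinal Roots of Provability in\\ Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

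\begin{abstract}
In slow provability for Peano Arithmetic ($\PA$), the $n$-th member of a sequence of finite fragments may be used only after $\F_{\eps}(n)$ has been computed. Henk and Pakhomov, and independently Freund, found sequences whose Turing-Feferman progressions reach ordinary consistency in $\eps$ and in $\omega$ steps. Using another function in place of $\F_{\eps}$, Henk and Pakhomov also obtained $2$ steps.

We determine all possible numbers of steps. In standard ordinal notation, they are exactly the ordinals in $[\omega,\eps]$ if $\F_{\eps}$ is kept, and exactly those in $[1,\eps]$ if the function may vary. If $\F_{\eps}$ is kept and all elementary well-orderings are admitted, they are exactly the infinite computable ordinals. We also construct a slow provability predicate none of whose iterations, along any elementary well-ordering, is ordinary provability, and we settle the corresponding question for provability from true $\Pi_k$-sentences. This answers four of the five problems posed by Henk and Pakhomov.
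\end{abstract}

\section{Introduction}

S.-D.~Friedman, Rathjen and Weiermann \cite{FRW} discovered a natural presentation of $\PA$ whose consistency statement is strictly weaker than the usual one. It releases $\Sigma_n$-induction only when the computation of $\F(n)$ has halted, where $\F=\F_{\eps}$ is the function at stage $\eps$ of the fast-growing hierarchy. One may ask how often such a slow notion of provability must be iterated before it catches up with the ordinary one. Henk and Pakhomov \cite{HP} exhibited three slow predicates, for which the answers are $\eps$, $\omega$ and $2$. Here we find all the answers that can occur.

\subsection{Results of this paper}

Write $\Box$ and $\Box_n$ for the usual provability predicates of $\PA$ and $\ISi{n}$. A recursive sequence $\Sq=\{\Sq_n\}_{n\in\omega}$ of finite theories is \emph{admissible} if $\PA$ proves that every $\Sq_n$ is defined and that $\bigcup_n\Sq_n$ axiomatizes $\PA$. We read such sequences cumulatively: the axioms of $\Sq_n$ include those of $\mathsf{I}\Delta_0+\mathrm{Exp}$ and of the earlier members. The two families of slow predicates studied in \cite{HP} are
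\[
\tri_{\Sq}\varphi:=\exists n\,(\F(n)\cv\land\Box_{\Sq_n}\varphi),
\qquad
\Box_f\varphi:=\exists n\,(f(n)\cv\land\Box_n\varphi),
\]
where $\Sq$ is admissible and $f$ is a total recursive function.

Let $\alpha$ be a non-zero element of an elementary well-ordering, and let $\tri^\alpha$ be the $\alpha$-th iteration of a provability predicate $\tri$ (Section \ref{sec:iter}). We call $\tri$ a \emph{root of $\Box$ of order $\alpha$} if
\[
\PA\vdash\forall\varphi\,(\tri^\alpha\varphi\leftrightarrow\Box\varphi).
\]
The progression of slow consistency statements $\lnot\tri^\gamma\bot$ then reaches $\Con(\PA)$ at stage $\alpha$ and no earlier (Lemma \ref{strict}). An ordering is \emph{standard} if the Cantor notations for the ordinals $\le\eps$ verifiably form an initial segment of it.

\begin{theorem}\label{main}
Let $\alpha$ be a non-zero element of a standard ordering.
\begin{enumerate}
\item Some $\tri_{\Sq}$ is a root of $\Box$ of order $\alpha$ if and only if $\omega\le\alpha\le\eps$. One can then take $\ISi{n+1}\subseteq\Sq_n\subseteq\ISi{n+2}$ for all $n$.
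\item Some $\Box_f$ is a root of $\Box$ of order $\alpha$ if and only if $\alpha\le\eps$. One can then choose $f$ so that the equivalence is provable in $\ISi{1}$.
\end{enumerate}
\end{theorem}

This solves Problems 1 and 5 of \cite{HP}. It was shown there that $\Sq_n\subseteq\ISi{n+1}$ forces the order $\eps$ and that $\ISi{n+2}\subseteq\Sq_n$ forces the order $\omega$. Thus every intermediate ordinal occurs between these two cases. This includes successors such as $\omega+1$.

The bound $\eps$ depends on the notation. For arbitrary notations we have the following.

\begin{theorem}\label{arbitrary}
Admit all elementary well-orderings.
\begin{enumerate}
\item The ordinals denoted by orders of roots of $\Box$ of the form $\tri_{\Sq}$ are exactly the infinite computable ordinals.
\item There is an admissible $\Sq$ such that $\tri_{\Sq}$ is not a root of $\Box$ of any order.
\end{enumerate}
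\end{theorem}

Every pair $(\tri_{\Sq},\Box)$ meets the hypotheses of the arithmetical completeness theorem for Lindstr\"om's logic $\mathsf{GLT}$ \cite[Section 9.3]{HP}. Problem 4 of \cite{HP} asks whether, in each pair meeting these hypotheses, the second predicate is equivalent to an iteration of the first. With equivalence understood as in the root theorems of \cite{HP}, Theorem \ref{arbitrary}(2) gives a negative answer.

Problem 2 of \cite{HP} concerns the predicates $[k]$ and $[k]_n$ of provability in $\PA$ and in $\ISi{n}$ from all true $\Pi_k$-sentences. If $\sigma(n)$ is true of all $n$, put $[k]_\sigma\varphi:=\exists n\,(\sigma(n)\land[k]_n\varphi)$. Roots of $[k]$ are defined like roots of $\Box$. The answer depends on the complexity of $\sigma$.

\begin{theorem}\label{higher}
Let $k\ge1$, and let $\alpha$ be a non-zero element of a standard ordering.
\begin{enumerate}
\item Some $[k]_\sigma$ with $\sigma\in\Sigma_{k+1}$ is a root of $[k]$ of order $\alpha$ if and only if $\alpha\le\eps$.
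\item If $\sigma(n)$ is $f(n)\cv$ for a total recursive $f$, and $\alpha\ge2$, then $[k]_\sigma$ is not a root of $[k]$ of order $\alpha$.
\end{enumerate}
\end{theorem}

Our construction also applies to extensions of $\PA$, sound or not. It gives roots of all orders up to which the extension verifiably has transfinite induction (Corollary \ref{extensions}).

\subsection{Overview of this paper}

Sections \ref{sec:arith} and \ref{sec:iter} fix notation and collect the properties of iterations that we need. Section \ref{sec:slow} recalls two results of \cite{HP} and introduces small numbers. Roots are constructed in Sections \ref{sec:roots} and \ref{sec:F}. Section \ref{sec:neg} excludes the remaining orders and completes the proofs of Theorems \ref{main} and \ref{higher}. Theorem \ref{arbitrary} is proved in Section \ref{sec:arb}.

\subsection{History and context}

\subsubsection{Iterated slow consistency}
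That $\eps$ iterations of slow consistency give $\Con(\PA)$, and that $\omega$ iterations suffice after a shift of index, was proved independently in \cite{HP} and by Freund \cite{Fre17}. Freund and Pakhomov \cite{FP} later gave a proof-theoretic argument for the first result. The square root of $\PA$-provability is from \cite{HP}; for elementary arithmetic, one had been found by Visser \cite{Vis90}. We know of no other non-trivial orders for $\PA$ in the literature. The treatment of iterations by fixed points and reflexive induction goes back to Schmerl \cite{Sch79} and Beklemishev \cite{Bek03}.

\subsubsection{The absorption law}
Following a suggestion of Pakhomov, Visser \cite{Vis21} calls a number small if all $\Sigma_1$-sentences with proofs below it are true. By a Rosser-style argument he shows that provability from small axioms satisfies the absorption law $\Box\tri\varphi\to\Box\varphi$. Our Lemma \ref{small} adapts his argument to an arbitrary predicate. The new step is to measure smallness by a transfinite iteration of the very predicate being defined, and to use Lemma \ref{compare} to control the strength of the resulting fixed point. A related circularity is present in the recursion that defines the square root in \cite{HP}.

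\section{Arithmetical theories}\label{sec:arith}

We use the arithmetization of \cite{HajPud}, identify formulas with their codes, and omit the dots over variables in the scope of a provability predicate. We write $\EA$ for $\mathsf{I}\Delta_0+\mathrm{Exp}$, and read $\ISi{0}$ as $\EA$, $[0]$ as $\Box$, and $[0]_n$ as $\Box_n$. A theory named in the heading of a lemma proves that lemma. We use the following known facts.

\begin{enumerate}[({A}1)]
\item $\ISi{1}$ verifies that, for every $n$, $\PA$ proves uniform reflection for $\ISi{n}$, and $\ISi{n+1}$ proves both $\Con(\ISi{n})$ and $\F(n)\cv$. See \cite{KL}, \cite[I.4]{HajPud} and \cite[Section 6]{HP}.
\item $\ISi{1}$ verifies that, for every $\gamma<\eps$, $\PA$ proves transfinite induction up to $\gamma$ for every formula \cite{Gen43}.
\item For each $k$ there is a $\Pi_{k+1}$-formula $A(\gamma)$ such that $\ISi{1}$ proves
\[
\forall\gamma<\eps\,(\forall\delta<\gamma\,A(\delta)\to A(\gamma))
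\quad\text{and}\quad
\forall\gamma<\eps\,A(\gamma)\to\lnot[k]\bot .
\]
This is Gentzen's analysis of $\PA$. For $A$ one can take the formula $\mathrm{Sound}_k$ in the proof of \cite[Proposition 1.3]{Fre17}.
\end{enumerate}

Fix a \emph{level} $k\ge0$ and put $\Sigma:=\Sigma_{k+1}$ and $\B:=\ISi{k+1}$. For Theorems \ref{main} and \ref{arbitrary} only $k=0$ matters. Over $\B$, the class $\Sigma$ is closed under bounded quantification, and we replace formulas by their $\Sigma$-equivalents without comment. The letter $s$ ranges over $\Sigma$-sentences. We write the partial truth definition $\True(s)$ as $\exists p\,(p:s)$, where $p:s$ is a $\Pi_k$-formula, read ``$p$ is a \emph{witness} of $s$''. The equivalences $s\leftrightarrow\True(s)$ are provable in $\EA$, verifiably in $\B$.

\begin{definition}
A \emph{provability predicate} is a $\Sigma$-formula $\tri$ for which $\B$ proves, with internal quantifiers over $\varphi$, $\psi$ and $s$:
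\begin{enumerate}[(P1)]
\item $\Box_{\B}\varphi\to\tri\varphi$;
\item $\tri(\varphi\to\psi)\land\tri\varphi\to\tri\psi$;
\item $\True(s)\to\tri s$.
\end{enumerate}
We allow $\tri$ to have a numerical parameter, also quantified internally.
\end{definition}

Thus under $\tri$ we may reason in $\B$ and use true $\Sigma$-facts. All $\tri_{\Sq}$ and $\Box_f$ are provability predicates of level $0$.

\section{Transfinite iterations of provability predicates}\label{sec:iter}

An \emph{elementary well-ordering} is a well-ordering $(D,\prec)$ of a set of numbers, given by bounded formulas with exponentiation, such that $\EA$ proves that it is linear and that a specified element, written $0$, is least. As in \cite[Section 4]{HP}, the Diagonal Lemma gives a $\Sigma$-formula $\tri^\gamma\varphi$ in the variables $\gamma$ and $\varphi$ such that $\EA$ proves, for $\gamma\ne0$,
\begin{equation}\label{iter}
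\tri^\gamma\varphi\leftrightarrow\exists\delta\prec\gamma\;\tri\tri^\delta\varphi .
\end{equation}
Here $\tri^0\varphi$ is the sentence $\varphi$. The code of this formula is an elementary function of the code of $\tri$. Up to provable equivalence, $\tri^\gamma$ is determined by (\ref{iter}) and the initial segment below $\gamma$; see \cite[Section 4]{HP}. Numerical exponents and the exponent $\omega$ refer to Cantor notation.

By L\"ob's Theorem, when proving a universal statement in $\B$ we may assume that it is provable in $\B$. We may therefore use its instances under any provability predicate. We call this \emph{reflexive induction}, and call the assumption the \emph{reflexive hypothesis}.

An ordering \emph{begins with $\omega$} if, verifiably in $\EA$, it has an elementary initial segment that is elementarily isomorphic to $(\omega,<)$. In this case $1+\gamma$ denotes the successor of $\gamma$ if $\gamma$ lies in that segment, and $\gamma$ otherwise. The map $\gamma\mapsto1+\gamma$ is an isomorphism of $D$ onto $D\setminus\{0\}$.

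\begin{lemma}[$\B$]\label{basic}
Let $\tri$ be a provability predicate and let $\gamma\neq0$.
\begin{enumerate}[(a)]
\item $\tri\varphi\to\tri^\gamma\varphi$, and $\tri^\delta\varphi\to\tri^\gamma\varphi$ whenever $0\prec\delta\prec\gamma$.
\item $\tri^\gamma$ satisfies {\upshape(P1)--(P3)}.
\item If $\gamma$ has at least $r\ge1$ predecessors, then $\tri^r\varphi\to\tri^\gamma\varphi$.
\item If the ordering begins with $\omega$, then $\tri^\gamma\tri\varphi\leftrightarrow\tri^{1+\gamma}\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is immediate from (\ref{iter}), and it yields (P1) and (P3) for $\tri^\gamma$. The remaining claims are proved by reflexive induction.

For (P2), suppose $\tri\tri^\delta(\varphi\to\psi)$ and $\tri\tri^{\delta'}\varphi$ with $\delta,\delta'\prec\gamma$. Both statements persist when the exponent is increased: apply (a) under $\tri$, after using $\tri\chi\to\tri\tri\chi$ if the exponent is $0$. So we may assume $\delta=\delta'$. Then $\tri\tri^\delta\psi$ follows from (P2) for $\tri$ if $\delta=0$, and from the reflexive hypothesis otherwise.

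For (c), suppose $\tri\tri^j\varphi$ with $j<r$. If $j=0$, use (a). Otherwise let $\delta$ be the largest of the $r$ given predecessors. It has at least $j$ predecessors, which is a $\Sigma_1$-fact. The reflexive hypothesis gives $\tri\tri^\delta\varphi$.

For (d), we have $\tri(\tri^\delta\tri\varphi\leftrightarrow\tri^{1+\delta}\varphi)$ for all $\delta$, by (\ref{iter}) if $\delta=0$ and by the reflexive hypothesis otherwise. Hence $\tri^\gamma\tri\varphi$ holds iff $\tri\tri^{\xi}\varphi$ holds for some $\xi$ with $0\prec\xi\prec1+\gamma$. Admitting $\xi=0$ changes nothing, as $\tri\varphi$ implies $\tri\tri^1\varphi$.
\end{proof}

The next lemma says that if one predicate is bounded by another until some $\Sigma$-event $b$ occurs, then the same holds for their iterations.

\begin{lemma}\label{compare}
Let $\tri,\btri$ be provability predicates and let $a,b$ be $\Sigma$-formulas, all possibly with a parameter. If $\B\vdash\forall\varphi\,(a\land\tri\varphi\to\btri(\varphi\lor b))$, then
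\[
\B\vdash\forall\gamma\ne0\,\forall\varphi\,(a\land\tri^\gamma\varphi\to\btri^\gamma(\varphi\lor b)).
\]
\end{lemma}

\begin{proof}
We use reflexive induction. Suppose $a$ and $\tri\tri^\delta\varphi$ with $\delta\prec\gamma$. The assumption gives $\btri(\tri^\delta\varphi\lor b)$, which suffices if $\delta=0$. Otherwise reason under $\btri$, where $a$ holds by (P3). Each disjunct implies $\btri^\delta(\varphi\lor b)$, the first by the reflexive hypothesis and the second by (P3) for $\btri^\delta$. Thus $\btri\btri^\delta(\varphi\lor b)$.
\end{proof}

\section{Slow provability}\label{sec:slow}

Put $\Sl\varphi:=\exists n\,(\F(n)\cv\land\Box_{n+1}\varphi)$. This is the predicate $\Sl_1$ of \cite{HP}. We use two results of that paper, the first of which generalizes \cite[Theorem 4.1]{FRW}.

\begin{theorem}[{\cite[Theorems 4 and 10]{HP}}]\label{known}
\leavevmode
\begin{enumerate}
\item If $\Sq$ is admissible, then $\PA\vdash\forall\varphi\,(\Box\tri_{\Sq}\varphi\to\Box\varphi)$.
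\item $\PA$ proves that $\Box\varphi$, $\Sl^{\eps}\varphi$ and $\Box\Sl^\gamma\varphi$ are equivalent for all $\varphi$ and all $\gamma$ with $0<\gamma<\eps$.
\end{enumerate}
\end{theorem}

\begin{definition}
For a $\Sigma$-formula $Q$, a number $n$ is \emph{$Q$-small} if it satisfies
\[
\Sm_Q(n):=\forall s,p<n\,\bigl((p:Qs)\to\True(s)\bigr).
\]
\end{definition}

Over $\B$ this is a $\Sigma$-formula. It is downward closed and true of $0$. It refers to $Q$ only through the code of $Q$, which will allow us to diagonalize.

A \emph{chain} is a provability predicate $P_n$ with parameter $n$ such that $\B$ proves $m\le n\land P_m\varphi\to P_n\varphi$.

\begin{lemma}[$\B$]\label{small}
Let $Q$ and $Q'$ be provability predicates and let $P_n$ be a chain.
\begin{enumerate}[(a)]
\item $Q\,\Sm_Q(n)$ holds for all $n$.
\item If $Q'\,\Sm_Q(n)$ holds for all $n$, then $Qs\to Q's$ for all $\Sigma$-sentences $s$.
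\item $Q\,\exists n\,(\Sm_Q(n)\land P_n\varphi)$ holds iff $QP_m\varphi$ holds for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $s$ and $p$ we have $Q((p:Qs)\to\True(s))$. Indeed, if $p:Qs$, then $Qs$ and so $Q\,\True(s)$. Otherwise $Q\lnot(p:Qs)$ by (P3). The instances with $s,p<n$ are combined by (P2) and $\Sigma$-induction.

(b) Let $p:Qs$ and $n>s,p$. Under $Q'$ we have $p:Qs$ and $\Sm_Q(n)$, hence $s$.

(c) The implication from right to left follows from (a). For the converse, the Diagonal Lemma gives, uniformly in $\varphi$, a $\Sigma$-sentence $R$ with
\[
R\leftrightarrow\exists n\,(P_n\varphi\land\lnot C(n)),
\quad\text{where}\quad
C(n):=\ulcorner R\urcorner<n\land\exists p<n\,(p:QR).
\]
Provably in $\B$, $\Sm_Q(n)\land P_n\varphi$ implies $R$: by smallness if $C(n)$ holds, and by the choice of $R$ if it fails. So the left-hand side gives $QR$. Hence $C(m)$ holds for some $m$, and $QC(m)$ by (P3). Since $C$ is upward closed, $R\land C(m)$ implies $P_m\varphi$. Therefore $QP_m\varphi$.
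\end{proof}

\section{Roots of prescribed order}\label{sec:roots}

In this section the ordering begins with $\omega$, and $\alpha=1+\beta$ with $\beta\ne0$. Every $\alpha\succeq2$ has this form.

\begin{theorem}\label{general}
Let $P_n$ be a chain and put $P\varphi:=\exists n\,P_n\varphi$. Suppose that $\B$ proves, for all $n$, $\varphi$ and $s$,
\[
\text{\upshape(i)}\quad PP_n\varphi\to P\varphi,
\qquad\qquad
\text{\upshape(ii)}\quad P_n^\beta s\to Ps .
\]
Then there is a $\Sigma$-formula $\sigma$ such that $\tri\varphi:=\exists n\,(\sigma(n)\land P_n\varphi)$ is a provability predicate, and $\B$ proves $\forall n\,P\sigma(n)$ and $\forall\varphi\,(\tri^\alpha\varphi\leftrightarrow P\varphi)$.
\end{theorem}

\begin{proof}
The code of $Q:=\tri^\beta$ is an elementary function of the code of $\sigma$. By the Diagonal Lemma we can choose $\sigma$ so that
\[
\B\vdash\forall n\,(\sigma(n)\leftrightarrow\Sm_Q(n)).
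\]
Since $\B\vdash\sigma(0)$ and $P_n$ is a chain, $\tri$ is a provability predicate. Hence so is $Q$. We reason in $\B$.

First we show that $Q$ is not too strong. For all $n$ and $\varphi$,
\[
\tri\varphi\to P_n(\varphi\lor\sigma(n)).
\]
Indeed, suppose $\sigma(m)\land P_m\varphi$. If $m\le n$, then $P_n\varphi$. If $m>n$, then $\sigma(n)$ holds, whence $P_n\sigma(n)$. Lemma \ref{compare}, with $a:=\top$ and $b:=\sigma(n)$, now gives $Q\sigma(n)\to P_n^\beta\sigma(n)$. The antecedent holds by Lemma \ref{small}(a). So by (ii) we have $P\sigma(n)$ for all $n$, and Lemma \ref{small}(b) yields
\begin{equation}\label{QP}
\forall s\,(Qs\to Ps).
\end{equation}

By Lemmas \ref{basic}(d) and \ref{small}(c),
\[
\tri^\alpha\varphi\;\leftrightarrow\;Q\tri\varphi\;\leftrightarrow\;\exists m\,QP_m\varphi .
\]
The last statement follows from $P\varphi$ by (P3). It implies $P\varphi$ by (\ref{QP}) and (i).
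\end{proof}

\begin{corollary}\label{extensions}
Let $\mathsf{T}=\PA+X$, where $X$ is an elementary set of arithmetical sentences. Let $P_n$ express provability from $\ISi{n+k+1}$, the members of $X$ below $n$, and the true $\Pi_k$-sentences. Suppose $\B$ verifies that, for every $\gamma\prec\alpha$, $\mathsf{T}$ proves transfinite induction up to $\gamma$ for every formula. Then the conclusion of Theorem \ref{general} holds.
\end{corollary}

\begin{proof}
Reason in $\B$. By (A1), applied to implications whose antecedents are the additional axioms, $\mathsf{T}$ proves uniform reflection for each $P_n$. This gives (i).

For (ii), suppose $P_nP_n^\gamma s$ with $\gamma\prec\beta$. We may assume $\gamma\ne0$. In $\mathsf{T}$, reflection for $P_n$ and (\ref{iter}) show that the formula $\delta\ne0\land P_n^\delta s\to\True(s)$ is progressive in $\delta$. Transfinite induction gives $P_n^\gamma s\to s$ in $\mathsf{T}$. Hence $Ps$.
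\end{proof}

\section{Roots timed by $\F_{\eps}$}\label{sec:F}

In this section $k=0$. We can no longer choose the moments at which axioms are released. Instead we add axioms that, under a suitable condition, assert that the next release takes place.

\begin{definition}
Let $\tau(n)$ be a $\Sigma_1$-formula that is downward closed provably in $\B$. Put
\[
\Sq^\tau_n:=\ISi{n+1}+\{\tau(j)\to\F(j+1)\cv\mid j\le n\}.
\]
\end{definition}

By (A1), we verifiably have $\ISi{n+1}\subseteq\Sq^\tau_n\subseteq\ISi{n+2}$. So $\Sq^\tau$ is admissible, whatever $\tau$ is.

Call a non-zero element $\gamma$ of an elementary well-ordering \emph{absorbed} if $\PA\vdash\forall\varphi\,(\Box\Sl^\gamma\varphi\to\Box\varphi)$. By Theorem \ref{known}(2), all non-zero Cantor notations below $\eps$ are absorbed.

\begin{lemma}\label{gate}
Let $\tri:=\tri_{\Sq^\tau}$.
\begin{enumerate}[(a)]
\item $\B\vdash\forall n\,(\tau(n)\land\F(n)\cv\to\tri\,\F(n+1)\cv)$.
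\item If $\gamma$ is absorbed, then $\PA\vdash\forall n\,(\Box\tri^\gamma\tau(n)\to\Box\tau(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\F(n)\cv$, the axiom $\tau(n)\to\F(n+1)\cv$ is available under $\tri$. So is $\tau(n)$, if it is true.

(b) Let $a(n):=\forall j\le n\,\F(j)\cv$. Reason in $\B$ and assume $a(n)$. Then $\ISi{1}+\lnot\tau(n)$ proves every sentence $\tau(j)\to\F(j+1)\cv$. For $j<n$ the conclusion is a true $\Sigma_1$-sentence, and for $j\ge n$ the premise implies $\tau(n)$. Hence an $\Sq^\tau_x$-proof of $\varphi$ yields an $\ISi{x+1}$-proof of $\varphi\lor\tau(n)$, and so $\tri\varphi\to\Sl(\varphi\lor\tau(n))$. By Lemma \ref{compare},
\[
\B\vdash\forall n\,(a(n)\land\tri^\gamma\tau(n)\to\Sl^\gamma\tau(n)).
\]
Now reason in $\PA$. By (A1) we have $\Box a(n)$. Thus $\Box\tri^\gamma\tau(n)$ implies $\Box\Sl^\gamma\tau(n)$, and hence $\Box\tau(n)$.
\end{proof}

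\begin{theorem}\label{Froot}
Suppose that the ordering begins with $\omega$, and that $\alpha$ is infinite and absorbed. Then $\tri_{\Sq^\tau}$ is a root of $\Box$ of order $\alpha$ for some $\tau$.
\end{theorem}

\begin{proof}
Write $\tri:=\tri_{\Sq^\tau}$ and $Q:=\tri^\alpha$. By the Diagonal Lemma, choose $\tau$ so that $\B\vdash\forall n\,(\tau(n)\leftrightarrow\Sm_Q(n))$. Reason in $\PA$. By Lemma \ref{small}(a), and by Lemma \ref{basic}(d) with $1+\alpha=\alpha$,
\begin{equation}\label{two}
\forall n\,Q\tau(n)
\qquad\text{and}\qquad
\forall\varphi\,(Q\tri\varphi\leftrightarrow Q\varphi).
\end{equation}

We show $Q\,\F(n)\cv$ by induction on $n$. The case $n=0$ holds by (P3). From $Q\,\F(n)\cv$ and $Q\tau(n)$, Lemma \ref{gate}(a) gives $Q\tri\,\F(n+1)\cv$, and (\ref{two}) completes the step. Now suppose $\Box\varphi$, say $\Box_n\varphi$. Then $Q(\F(n)\cv\land\Box_n\varphi)$, so $Q\tri\varphi$, and so $Q\varphi$.

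For the converse, (\ref{two}) and $\Sigma_1$-completeness give $\Box Q\tau(n)$ for all $n$. By Lemma \ref{gate}(b), we have $\Box\tau(n)$ for all $n$. By Lemma \ref{small}(b), $Qs$ implies $\Box s$ for all $\Sigma_1$-sentences $s$. Now suppose $Q\varphi$. Then $Q\tri\varphi$, hence $\Box\tri\varphi$, and hence $\Box\varphi$ by Theorem \ref{known}(1).
\end{proof}

\section{Orders that do not occur}\label{sec:neg}

The level $k$ is again arbitrary.

\begin{lemma}\label{strict}
If $\tri$ is a root of $[k]$ of order $\alpha$ and $0\prec\gamma\prec\alpha$, then $\PA\nvdash[k]\bot\to\tri^\gamma\bot$.
\end{lemma}

\begin{proof}
In the standard model, $\tri\varphi$ implies $[k]\varphi$ and hence the truth of $\varphi$. By induction along $\prec$, it follows that $\tri^\delta\varphi$ implies $\tri\varphi$ there for all $\delta\ne0$. Taking $\delta=\alpha$, we see that $\tri\varphi$ is true for each theorem $\varphi$ of $\PA$.

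Put $\chi:=\tri^\gamma\bot$. In $\PA$, $\tri\chi$ implies $\tri^\alpha\bot$ and hence $[k]\bot$. If $\PA\vdash[k]\bot\to\chi$, then $\tri(\tri\chi\to\chi)$ is therefore true. L\"ob's principle for $\tri$, which follows from (P1)--(P3), makes $\tri\chi$ true. Then $[k]\bot$ is true, a contradiction.
\end{proof}

\begin{lemma}\label{above}
In a standard ordering, no provability predicate is a root of $[k]$ of an order above $\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{strict}, it suffices to show $\B\vdash[k]\bot\to\tri^{\eps}\bot$ for each provability predicate $\tri$. This is essentially Schmerl's theorem \cite{Sch79}, and we argue in the manner of \cite{Fre19}. Take $A$ from (A3). We show by reflexive induction that, for $\gamma<\eps$, $\lnot A(\gamma)$ implies $\gamma\ne0$ and $\tri^\gamma\bot$. If $\lnot A(\gamma)$, then $\lnot A(\delta)$ for some $\delta<\gamma$. By (P3) we have $\tri\lnot A(\delta)$, and the reflexive hypothesis gives $\tri\tri^\delta\bot$, as required. Finally, $[k]\bot$ implies $\lnot A(\gamma)$ for some $\gamma<\eps$.
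\end{proof}

\begin{lemma}\label{finite}
Let $\Sq$ be admissible, and let $\alpha$ have finitely many predecessors in some elementary well-ordering. Then $\tri:=\tri_{\Sq}$ is not a root of $\Box$ of order $\alpha$.
\end{lemma}

\begin{proof}
List the elements up to $\alpha$ as $\delta_0\prec\dots\prec\delta_r=\alpha$. Let $\chi$ be the false $\Sigma_1$-sentence saying that $\alpha$ has a predecessor not on this list. By external induction on $j\le r$, we have $\B\vdash\tri^{\delta_j}\chi\to\tri^j\chi$. In the step, if $\chi$ holds we use (P3). If it fails, then $\tri\tri^{\delta_l}\chi$ for some $l<j$, whence $\tri\tri^l\chi$.

If $\tri$ were a root of order $\alpha$, we would get $\PA\vdash\Box\chi\to\tri^r\chi$. Here $\tri^r$ is equivalent to $r$ nested copies of $\tri$. So $r$ applications of Theorem \ref{known}(1) give $\PA\vdash\Box\Box\chi\to\Box\chi$. By L\"ob's Theorem, $\PA$ proves the false sentence $\Box\chi$, a contradiction.
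\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{higher}]
The necessity of the stated bounds follows from Lemmas \ref{above} and \ref{finite}. For existence in Theorem \ref{main}(1), use Theorem \ref{Froot} if $\omega\le\alpha<\eps$, and the predicate $\Sl$ if $\alpha=\eps$.

Existence in Theorems \ref{main}(2) and \ref{higher}(1) is trivial for $\alpha=1$. For $2\le\alpha\le\eps$, (A2) lets us apply Corollary \ref{extensions} with $X=\emptyset$. The resulting $\sigma$ is true of all $n$, since $\B\vdash\forall n\,[k]\sigma(n)$. The resulting root is equivalent in $\B$ to $[k]_{\sigma'}$, where $\sigma'(n):=\sigma(\max(0,n-k-1))$. For $k=0$ it is equivalent to $\Box_f$, where $f(n)$ is the least witness of $\sigma'(n)$.

For Theorem \ref{higher}(2), suppose that $\tri:=[k]_\sigma$ is a root of order $\alpha\ge2$. Let $\chi$ be the false $\Sigma_2$-sentence ``$f$ is not total''. Provably in $\PA$, if $\chi$ holds then $\tri\chi$ holds, because $k\ge1$; and if $\chi$ fails then $\tri$ coincides with $[k]$. Hence $\PA\vdash[k]\chi\to\tri\chi$. Now assume $[k][k]\chi$ in $\PA$, so that $[k]\tri\chi$. If $\chi$ fails, we get $\tri\tri\chi$, hence $\tri^\alpha\chi$, and hence $[k]\chi$. If $\chi$ holds, then $[k]\chi$ by (P3). Thus $\PA\vdash[k][k]\chi\to[k]\chi$. By L\"ob's Theorem, $\PA$ proves the false sentence $[k]\chi$, a contradiction.
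\end{proof}

\section{Arbitrary well-orderings}\label{sec:arb}

From now on $k=0$. The symbol $<$ and the word ``below'' refer to numerical size, also for elements of an ordering. We choose the witness relation so that each witness of $\exists x\,\theta(x)$, for $\theta\in\Delta_0$, bounds some $x$ satisfying $\theta$.

\subsection{Unwinding an iteration}

Let $\tri$ be $\Sl$ or one of the predicates $\tri_{\Sq^\tau}$. Let $e(x)$ be the result of applying $y\mapsto2^y$ to $x$ exactly $x$ times. Define $g(x)=g_\tri(x)$ to be the least $y>e(x)$ with the following property:
\begin{quote}
whenever $s<e(x)$ and $\tri s$ has a witness below $e(x)$, the $\Sigma_1$-sentence $s$ has a witness below $y$.
\end{quote}
As $\PA$ is sound, $g$ is a total recursive function. Provably in $\B$, its domain is downward closed, it is non-decreasing, and $g(x)\cv$ is equivalent to $\Sm_\tri(e(x))$. Moreover $\B$ proves
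\begin{equation}\label{giter}
\forall x\,\tri\,g(x)\cv
\qquad\text{and}\qquad
\forall x\,\forall i\,\tri^\omega\,g^i(x)\cv .
\end{equation}
The first statement is Lemma \ref{small}(a). It shows that $g^i(x)\cv$ implies $\tri\,g^{i+1}(x)\cv$. The second then follows by induction on $i$, using Lemma \ref{basic}(d).

\begin{lemma}\label{unwind}
For each elementary well-ordering there is a number $x_0$ such that $\B$ proves the following. Suppose $x\ge x_0$, $g(x)\cv$ and $\gamma\ne0$. Suppose that $\gamma$, $\varphi$ and some witness of $\tri^\gamma\varphi$ are below $x$. Then $\tri\tri^\delta\varphi$ holds for some $\delta\prec\gamma$ with $\delta<e(x)$ such that, if $\delta\ne0$ or $\varphi\in\Sigma_1$, the sentence $\tri^\delta\varphi$ has a witness below $g(x)$.
\end{lemma}

\begin{proof}
The equivalence (\ref{iter}) is provable in $\EA$, whose provably recursive functions are elementary. So a suitable $\delta$, the code of $\tri^\delta\varphi$ and a witness of $\tri\tri^\delta\varphi$ are provably bounded by a fixed iterated exponential of $x$. Choose $x_0$ beyond which $e$ exceeds this bound, and apply the definition of $g$.
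\end{proof}

\subsection{All infinite computable ordinals}

\begin{proof}[Proof of Theorem \ref{arbitrary}(1)]
Elements of elementary well-orderings denote computable ordinals, and the finite ones are excluded by Lemma \ref{finite}.

Conversely, consider $\omega+\mu$ with $\mu$ computable. As is well known, $\mu$ is the type of an elementary well-ordering $E$ (empty if $\mu=0$). We spread its elements thinly. Let $g:=g_{\Sl}$. For $a\in E$, let $y_a$ be the least code of a computation of $g^{a+1}(a)$, and put $a^*:=2\langle a,y_a\rangle+3$. Thus $a^*\ge g^{a+1}(a)$. Let $D$ consist of the even numbers in their usual order, followed by the $a^*$ in the order of $E$, followed by a top element $\alpha$ coded by $1$. This is an elementary well-ordering that begins with $\omega$, and $\alpha$ denotes $\omega+\mu$. We claim that
\begin{equation}\label{collapse}
\B\vdash\forall\varphi\,(\Sl^\alpha\varphi\to\Sl^\omega\Sl^\omega\varphi).
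\end{equation}
Given the claim, two applications of Theorem \ref{known}(2) show that $\alpha$ is absorbed, and Theorem \ref{Froot} finishes the proof.

To prove (\ref{collapse}), let $m\ge x_0$ exceed $\alpha$, $\varphi$ and a witness of $\Sl^\alpha\varphi$. Under $\Sl^\omega$ these facts persist, and $g^{m+1}(m)\cv$ holds by (\ref{giter}). So it suffices to derive $\Sl^\omega\varphi$ in $\B$ from these facts and $g^{m+1}(m)\cv$.

Suppose $\lnot\Sl^\omega\varphi$. Then $\Sl\varphi$ fails, and $\Sl^\delta\varphi$ fails for all finite $\delta\ne0$. Repeated use of Lemma \ref{unwind} therefore gives infinite elements
\[
\alpha=\gamma_0\succ\gamma_1\succ\dots\succ\gamma_{m+1}
\]
such that $\gamma_i$ and a witness of $\Sl^{\gamma_i}\varphi$ are below $g^i(m)$. So there are $m+1$ distinct elements $a^*$ below $g^{m+1}(m)$. One of them has $a\ge m$, and then $a^*\ge g^{a+1}(a)\ge g^{m+1}(m)$, a contradiction.
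\end{proof}

\subsection{A slow predicate that is not a root}

We diagonalize against all orderings. At each stage we follow a descending sequence in some ordering and inspect one of its terms. If that term has many predecessors, we make $\tau$ true on a long interval at once, and the iteration becomes too strong. If this almost never happens, the inspected terms will form an infinite descending sequence.

We first fix the intervals. If $c$ is a $\PA$-proof that a certain program halts on all inputs, let $h_c$ be the function computed by that program. Otherwise let $h_c$ be the identity. Put $n_0:=0$. Let $n_{m+1}$ be the least number that exceeds $n_m$ and the codes of the computations of $h_0(n_m),\dots,h_m(n_m)$. Then $m\le n_m$, the relation $n_m=x$ is primitive recursive, and $h_c(n_m)<n_{m+1}$ for $m\ge c$. Also, $\PA$ proves $\forall c\,\Box(h_c\text{ is total})$, and hence $\forall m\,\Box\,n_m\cv$ by induction.

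\begin{lemma}\label{bound}
Let $\theta\in\Sigma_1$ and $\PA\vdash\forall m\,(n_m\cv\to\exists y\,\theta(m,y))$. Then there is a $c$ such that, for each $m$, some $y<h_c(n_m)$ satisfies $\theta(m,y)$.
\end{lemma}

\begin{proof}
$\PA$ proves $\forall x\,\exists z\,\forall m\le x\,(n_m=x\to\exists y<z\,\theta(m,y))$. This is a $\Pi_2$-sentence, so $z$ can be given by a provably recursive function of $x$.
\end{proof}

Regard each $m$ as a quadruple $\langle d,\alpha,c,j\rangle$ under a monotone coding, and put $m^+:=\langle d,\alpha,c,j+1\rangle>m$. Read $d$ as a pair of bounded formulas with exponentiation that define a set and a relation $\prec$. For each $m$ define
\[
t_i:=g^i(m+h_c(n_m)+1),\qquad\gamma_0:=\alpha .
\]
Let $\gamma_{i+1}$ be the $\prec$-largest $\delta\prec\gamma_i$ with $\delta<e(t_i)$, or $\gamma_i$ if there is no unique such element. We suppress the dependence of $t_i$ and $\gamma_i$ on $m$.

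\begin{definition}
A machine runs through stages $m=0,1,\dots$. At stage $m$ it does the following.
\begin{enumerate}
\item It computes $n_{m+1}$. Let $w_m$ be its total running time at this point.
\item It computes $t_i$ and $\gamma_i$ for $i\le w_m$. Let $b_m:=\gamma_{w_m}$.
\item If $b_m$ has at least $n_{m+1}+2$ predecessors below $w_m$, the stage ends and is called \emph{short}. Otherwise the machine computes
\[
N_m:=w_m+n_{m^++1}+2
\]
and all $t_i$ and $\gamma_i$ for $i\le N_m$, and then the stage ends.
\end{enumerate}
Let $H(m)$ be the $\Sigma_1$-formula ``stage $m$ ends'', and put
\[
\tau(n):=\exists m\,(H(m)\land n<n_{m+1}),\qquad\tri:=\tri_{\Sq^\tau},\qquad g:=g_\tri .
\]
\end{definition}

The circularity is resolved by the Recursion Theorem. The machine writes numbers in unary, so each number it has produced is smaller than its running time. We write $H(m)$ so that its witnesses bound the running time up to the end of stage $m$. The formula $\tau$ is downward closed, so $\Sq^\tau$ is admissible. In the standard model $g$ is total and every stage ends.

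\begin{lemma}[$\PA$]\label{ends}
If $n_m\cv$, then $\Box H(m)$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $n=n_m$ and reason under $\Box$. The earlier stages end by the induction hypothesis, $n_{m^++1}$ exists, and $h_c$ is total. Hence $w_m$, $N_m$ and $t_0$ exist. These are $\Sigma_1$-facts, and together with $t_{N_m}\cv$ they imply $H(m)$, and so $\tau(n)$, in $\B$. By (\ref{giter}) we get $\tri^\omega\tau(n)$.

We have shown $\Box\tri^\omega\tau(n)$. As $\omega$ is absorbed, Lemma \ref{gate}(b) gives $\Box\tau(n)$. But $\tau(n_m)$ implies that some stage $l\ge m$ ends. Hence $\Box H(m)$.
\end{proof}

Assume from now on, for a contradiction, that $\tri$ is a root of $\Box$ of order $\alpha$ along an elementary well-ordering with code $d$. By Lemmas \ref{ends} and \ref{bound}, fix $c$ such that, for every $m$, the code of $H(m)$ and some witness of $\tri^\alpha H(m)$ are below $h_c(n_m)$. Call $m$ \emph{relevant} if it has the form $\langle d,\alpha,c,j\rangle$ and exceeds both the code of the least element $0$ and the number $x_0$ of Lemma \ref{unwind}. For relevant $m$ we have $\gamma_{i+1}\prec\gamma_i$ unless $\gamma_i=0$.

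\begin{lemma}\label{notshort}
Only finitely many relevant stages are short.
\end{lemma}

\begin{proof}
Let $\varphi_m$ be the formula ``if stage $m$ is short, then $\Con(\ISi{n_{m+1}})$''. We read $i\le w_m$ as including the case where $w_m$ is undefined. This relation is decided by running the machine for $i$ steps. We prove in $\B$, by reflexive induction, that for all relevant $m$ and all $i$,
\begin{equation}\label{run}
t_i\cv\land i\le w_m\to\tri^{\gamma_i}\varphi_m .
\end{equation}
For $\gamma_i=0$ the conclusion means $\varphi_m$ itself. There are three cases.

\emph{Case 1: $\gamma_i=0$.} Then $b_m$, if defined, is $0$. So stage $m$ is not short, and $\varphi_m$ holds.

\emph{Case 2: $\gamma_i\ne0$ and $i+1\le w_m$.} Then $\gamma_{i+1}$ is defined and $\gamma_{i+1}\prec\gamma_i$. Under $\tri$, we know its value and that $i+1\le w_m$, and we have $t_{i+1}\cv$ by (\ref{giter}). The reflexive hypothesis gives $\tri\tri^{\gamma_{i+1}}\varphi_m$, whence $\tri^{\gamma_i}\varphi_m$.

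\emph{Case 3: $\gamma_i\ne0$ and $i=w_m$.} Since $t_i\cv$, the machine reaches step 3. If the test fails, this $\Sigma_1$-fact gives $\tri\varphi_m$, which suffices. If it succeeds, then $H(m)$ holds, and so $\tau(r)$ holds for all $r<x:=n_{m+1}$. By induction on $r\le x$, using Lemmas \ref{gate}(a) and \ref{basic}(d), we get $\tri^{r+1}\,\F(r)\cv$. By (A1), $\Sq^\tau_x$ proves $\Con(\ISi{x})$. Hence $\tri^{x+2}\varphi_m$. As $\gamma_i=b_m$ has at least $x+2$ predecessors, Lemma \ref{basic}(c) gives $\tri^{\gamma_i}\varphi_m$.

Now take $i=0$ in (\ref{run}). Since $\PA$ proves that $h_c$ is total and $\tri$ is a root of order $\alpha$,
\[
\PA\vdash\forall m\,(m\text{ is relevant}\land n_m\cv\to\exists y\,\Box_y\varphi_m).
\]
By Lemma \ref{bound}, $\ISi{n_{m+1}}\vdash\varphi_m$ for all large relevant $m$. If such a stage were short, $\ISi{n_{m+1}}$ would prove this $\Sigma_1$-fact, and hence its own consistency. This is impossible.
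\end{proof}

\begin{lemma}\label{long}
If $m$ is relevant and stage $m$ is not short, then $\gamma_0\succ\gamma_1\succ\dots\succ\gamma_{N_m}$.
\end{lemma}

\begin{proof}
We argue in the standard model. It suffices to find, for each $i\le N_m$, an element $\xi_i$ with $0\prec\xi_i\preceq\gamma_i$ such that $\xi_i$ and a witness of $\tri^{\xi_i}H(m)$ are below $t_i$. By the choice of $c$, we can take $\xi_0:=\alpha$.

Given $\xi_i$ with $i<N_m$, Lemma \ref{unwind} yields $\delta\prec\xi_i$ with $\delta<e(t_i)$ such that $\tri^\delta H(m)$ has a witness below $t_{i+1}$. By maximality, $\delta\preceq\gamma_{i+1}$. The number $t_{i+1}$ is produced during stage $m$, so $H(m)$ has no witness below it. Hence $\delta\ne0$, and we put $\xi_{i+1}:=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}(2)]
By Lemma \ref{notshort}, for all large relevant $m$, neither stage $m$ nor stage $m^+$ is short. By Lemma \ref{long}, the elements $\gamma_i$ with $w_m<i\le N_m$ are $n_{m^++1}+2$ distinct predecessors of $b_m$. They are produced during stage $m$, so they are below $w_{m^+}$. As stage $m^+$ is not short, $b_{m^+}$ has fewer than $n_{m^++1}+2$ predecessors below $w_{m^+}$. Therefore $b_{m^+}\prec b_m$. This gives an infinite descending sequence in a well-ordering. So $\tri_{\Sq^\tau}$ is not a root of $\Box$ of any order.
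\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Our roots are defined by self-reference. Is there a root of order $\omega+1$ with a definition as natural as that of $\Sl$?
\item Theorem \ref{arbitrary}(2) concerns equivalence with an internal quantifier over sentences. Does it remain true if one asks only that $\PA\vdash\tri^\alpha\varphi\leftrightarrow\Box\varphi$ for each $\varphi$ separately?
\item Corollary \ref{extensions} gives a sufficient condition for the existence of roots in extensions of $\PA$, and for $\PA$ itself it is sharp along standard orderings. For which other theories do the orders of roots, in natural notation, stop exactly at the proof-theoretic ordinal?
\end{enumerate}

\end{document}
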